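\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ow}{\overline{w}}
\newcommand{\oU}{\overline{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
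\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{Assumption (#1).}\ }{\par\medskip}
\numberwithin{equation}{section}

\title{Existence and stability of pulse solutions for the discrete FitzHugh-Nagumo equation with summable infinite-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study travelling pulses for the discrete FitzHugh-Nagumo equation without assuming that the coupling coefficients $\alpha_k$ decay exponentially. Near the continuum limit we prove nonlinear stability under a second moment condition. For non-negative summable coefficients we treat every grid spacing at which the Nagumo front is not pinned. We construct a branch of fast pulses parametrised by their width $W$, and show that the sign of the derivative of the recovery rate with respect to $W$ decides their stability. If $k\alpha_k\to0$, which includes all discrete fractional Laplacians, then every sufficiently wide pulse on the branch is nonlinearly stable in $\ell^p$. If $k\alpha_k$ is unbounded, then the branch folds infinitely often and contains unstable pulses.
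\end{abstract}

\section{Introduction}\label{sec:int}

The FitzHugh-Nagumo partial differential equation (PDE)
\begin{equation}\label{eq:pde}
u_t=u_{xx}+g(u)-w,\qquad w_t=\rho(u-\gamma w),\qquad g(u)=u(1-u)(u-r_0),
\end{equation}
is the standard model for an excitable medium. For $0<r_0<\frac12$, suitable $\gamma>0$ and a small recovery rate $\rho>0$ it has a fast travelling pulse. This pulse consists of a Nagumo front, a long excited plateau, a reflected front called the back, and a long tail. Its stability was proved by Jones \cite{Jones} and Yanagida \cite{Yanagida}. The delicate point is an eigenvalue of order $\rho$ that governs the width of the plateau.

Media made of separate cells, such as myelinated nerve fibres and neural networks, lead instead to the lattice differential equation (LDE)
\begin{equation}\label{eq:lde}
\begin{array}{lcl}
\dot u_j&=&\frac1{h^2}\sum\limits_{k>0}\alpha_k[u_{j+k}+u_{j-k}-2u_j]+g(u_j)-w_j,\\[0.3cm]
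\dot w_j&=&\rho[u_j-\gamma w_j],
\end{array}
\end{equation}
with $j\in\Z$ and grid spacing $h>0$. The profile of a travelling wave now solves a functional differential equation of mixed type (MFDE), which is ill-posed as an initial value problem. Moreover, the lattice can pin the Nagumo front \cite{Keener}.

For nearest-neighbour coupling, Hupkes and Sandstede \cite{HS1,HS2} proved that the fast pulse exists and is nonlinearly stable for small $\rho$, at any $h$ for which the front travels. For infinite-range coupling less is known. Faye and Scheel \cite{FS2} constructed pulses for small $\rho$ and exponentially localised kernels, without addressing their stability. Schouten-Straatman and Hupkes \cite{SH}, building on Bates, Chen and Chmaj \cite{BCC}, constructed pulses for small $h$ when $\sum k^2|\alpha_k|<\infty$. They proved nonlinear stability under the further condition
\begin{equation}\label{eq:exp}
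\sum_{k>0}|\alpha_k|e^{\nu k}<\infty\quad\text{for some }\nu>0.
\end{equation}
They also suggested that the approach of \cite{HS2} should extend to infinite-range coupling once exponential dichotomies were available. Such dichotomies were constructed in \cite{SH2}, again for exponentially decaying coefficients. To our knowledge, every stability result for these infinite-range pulses requires both \eqref{eq:exp} and small $h$. In particular, none applies to the discrete fractional Laplacians \cite{Ciaurri}, for which $\alpha_k$ is comparable to $k^{-1-2s}$ with $0<s<1$.

In this paper we remove both restrictions. First, the stability theorem of \cite{SH} holds without \eqref{eq:exp}. Second, for non-negative coefficients we obtain existence and an exact stability criterion at every $h$ for which the front travels, assuming only that $\sum\alpha_k<\infty$. One might expect all these fast pulses to be stable. This turns out to be true if $k\alpha_k\to0$ and false if $k\alpha_k$ is unbounded.

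\subsection*{Construction of pulses.}
As in \cite{FS2}, we use no phase space and apply Newton's method to an approximate solution. Exponential weights are not available to us, so we work in a norm that combines the supremum with the $L^2$-norm on the slow scale. We prescribe the width $W$ of the pulse and solve for the wavespeed and for $\rho$. This problem remains regular when the branch folds over $\rho$. The linearisation is coercive outside two bounded windows around the front and the back. A reduction of Birman-Schwinger type turns it into a compact operator on a fixed space, which converges in norm as $W\to\infty$.

\subsection*{Spectral stability.}
The small eigenvalues are the zeros of a $2\times2$ determinant, in the spirit of the method of Nishiura and Fujii \cite{NF}. Two effects compete. The recovery variable stabilises the width at a rate of order $1/W$, as in the formal analysis of Carpio and Bonilla \cite{CB}. The direct coupling between front and back destabilises it, at a rate that is at least of order $\alpha_k$ when $W=kh$. Competing front interactions are known to produce coexisting pulses in formal studies of other models \cite{RR}. Here a Harnack inequality lets us compare the two effects without knowing how the front decays. We then compute the derivative of the determinant at zero by differentiating along the branch, as is familiar for solitary waves \cite{PW}.

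\subsection*{Nonlinear stability.}
The proofs in \cite{HS2,SH} rest on exponential bounds for Green's functions. We return instead to the shift-periodic Floquet theory of Chow, Mallet-Paret and Shen \cite{CMS}. Wiener's lemma shows that the relevant spectrum of the monodromy operator is the same in $\ell^1$ and $\ell^\infty$. This requires only summability of the coefficients.

\section{Main results}\label{sec:main}

We always assume that $0<r_0<1$ and $h,\rho,\gamma>0$, and we impose the following condition.

\begin{assumption}{H$\alpha$0}
We have $\sum_{k>0}|\alpha_k|<\infty$, and $A(z):=\sum_{k>0}\alpha_k(1-\cos kz)>0$ for $0<z<2\pi$.
\end{assumption}

Write $\mathbf L^2=L^2(\R)^2$, $\mathbf H^1=H^1(\R)^2$, $\partial=d/d\xi$ and
\[
\Delta_hv(\xi)=\frac1{h^2}\sum_{k>0}\alpha_k[v(\xi+kh)+v(\xi-kh)-2v(\xi)].
\]
A \emph{pulse} is a triple $(c,\ou,\ow)$ with $c\ne0$ and $0\neq(\ou,\ow)\in\mathbf H^1$ that solves
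\begin{equation}\label{eq:mfde}
c\ou'=\Delta_h\ou+g(\ou)-\ow,\qquad c\ow'=\rho(\ou-\gamma\ow).
\end{equation}
It is smooth, all its derivatives lie in $\mathbf L^2$, and $\oU_j(t)=(\ou,\ow)(hj+ct)$ solves \eqref{eq:lde}. The linearisation
\begin{equation}\label{eq:L}
\cL=\begin{pmatrix}c\partial-\Delta_h-g'(\ou)&1\\-\rho&c\partial+\rho\gamma\end{pmatrix}:\mathbf H^1\to\mathbf L^2
\end{equation}
annihilates $(\ou',\ow')$. The zero eigenvalue is \emph{simple} if this function spans the kernel and does not lie in the range. The spectrum of $\cL$ has period $2\pi ic/h$.

A pulse is \emph{spectrally stable with margin $\beta\ge0$} if zero is a simple eigenvalue and $\cL+\lambda$ is injective whenever
\[
\lambda\ne0,\qquad \Re\lambda\ge-\beta,\qquad|\Im\lambda|\le\pi|c|/h.
\]
It is \emph{spectrally unstable} if $\cL+\lambda$ has a kernel for some $\lambda$ with $\Re\lambda>0$. It is \emph{nonlinearly stable with rate $\beta>0$} if there are $\delta,C>0$ with the following property. Whenever $\nrm{U^0-\oU(0)}_{\ell^\infty}<\delta$, the solution of \eqref{eq:lde} with $U(0)=U^0$ is global and there is $\theta\in\R$ such that
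\begin{equation}\label{eq:nls}
\nrm{U(t)-\oU(t+\theta)}_{\ell^p}\le Ce^{-\beta t}\nrm{U^0-\oU(0)}_{\ell^p}
\end{equation}
for all $t\ge0$ and all $1\le p\le\infty$. Note that smallness is required only in $\ell^\infty$.

Our first result concerns the continuum limit, where the coefficients may change sign. The next two assumptions collect the hypotheses of \cite{SH}, with \eqref{eq:exp} left out.

\begin{assumption}{H$\alpha$1}
We have $\sum_{k>0}k^2|\alpha_k|<\infty$ and $\sum_{k>0}k^2\alpha_k=1$.
\end{assumption}

\begin{assumption}{HP}
We have $\rho<1$ and $\gamma<4(1-r_0)^{-2}$. The PDE \eqref{eq:pde} has a pulse $(\ou_0,\ow_0)(x+c_0t)$ with $c_0\ne0$. Its linearisation $\cL_0:H^2\times H^1\to\mathbf L^2$, given by \eqref{eq:L} with $\partial^2$ in place of $\Delta_h$, is Fredholm of index zero and has a simple eigenvalue at zero. There is $\lambda_*>0$ such that $\cL_0+\lambda$ is invertible for all $\lambda\neq0$ with $\Re\lambda\ge-\lambda_*$.
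\end{assumption}

Under (H$\alpha$0), (H$\alpha$1) and (HP), \cite[Theorem 2.1]{SH} provides pulses $(c_h,\ou_h,\ow_h)$ for all small $h$ that converge to $(c_0,\ou_0,\ow_0)$ in $\R\times\mathbf H^1$ as $h\downarrow0$.

\begin{theorem}[see \S\ref{sec:cont}]\label{thm:cont}
Assume that (H$\alpha$0), (H$\alpha$1) and (HP) hold, and let $0<\beta<\min\{\lambda_*,r_0,\rho\gamma\}$. Then for all sufficiently small $h$ the pulse $(c_h,\ou_h,\ow_h)$ is spectrally stable with margin $\beta$ and nonlinearly stable with rate $\beta$.
\end{theorem}

This strengthens \cite[Theorem 2.3]{SH}, which needs \eqref{eq:exp} and allows the rate to depend on $h$.

We now fix an arbitrary $h>0$ and let $\rho$ be small. We drop (H$\alpha$1) and (HP), and write
\[
u_*=\tfrac23(1+r_0),\qquad w_*=g(u_*).
\]

\begin{assumption}{HN}
We have $\alpha_k\ge0$ for all $k$, $r_0<\frac12$ and $\gamma<u_*/w_*$. There are $c_*>0$ and a non-decreasing function $q$ with
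\begin{equation}\label{eq:front}
c_*q'=\Delta_hq+g(q),\qquad q(-\infty)=0,\qquad q(+\infty)=1.
\end{equation}
\end{assumption}

The bound on $\gamma$ says that the excited plateau contains no equilibrium. It follows from the bound in (HP), since $w_*/u_*=(1-u_*)(u_*-r_0)\le\frac14(1-r_0)^2$. The inequality $c_*>0$ is the non-pinning condition of \cite{HS1,HS2}. For any non-negative coefficients satisfying (H$\alpha$0), such a front exists if $h$ is small or if $r_0$ is small; see Lemma \ref{lem:pin}. We normalise $q(0)=u_*/2$ and set
\[
T_*=\int_{u_*}^1\frac{-g'(u)}{u-\gamma g(u)}\,du>0.
\]

\begin{theorem}[see \S\ref{sec:sing}]\label{thm:ex}
Assume that (H$\alpha$0) and (HN) hold. There are $W_0>0$ and a $C^1$-map
\[
(W_0,\infty)\ni W\mapsto\big(\rho(W),c(W),\ou_W,\ow_W\big)\in(0,\infty)^2\times\mathbf H^1
\]
such that $(c(W),\ou_W,\ow_W)$ is a pulse for $\rho=\rho(W)$, and $\ou_W>u_*/2$ exactly on $(0,W)$. For each $W$ this solution is locally unique. As $W\to\infty$ we have
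\[
c(W)\to c_*,\qquad W\rho(W)\to c_*T_*,
\]
while $\ou_W\to q$ and $\ou_W(W+\cdot)\to u_*-q$ locally uniformly. In particular, \eqref{eq:lde} has a pulse for every sufficiently small $\rho>0$.
\end{theorem}

\begin{theorem}[see \S\ref{sec:spec}]\label{thm:slope}
Assume that (H$\alpha$0) and (HN) hold. After increasing $W_0$, the following statements hold for the pulse of width $W>W_0$.
\begin{enumerate}
\item If $\rho'(W)<0$, it is spectrally stable with margin $0$ and nonlinearly stable with a positive rate.
\item If $\rho'(W)>0$, it is spectrally unstable.
\item If $\rho'(W)=0$, its zero eigenvalue is not simple.
\end{enumerate}
\end{theorem}

The next result determines which of these cases occur.

\begin{theorem}[see \S\ref{sec:spec}]\label{thm:tail}
Assume that (H$\alpha$0) and (HN) hold.
\begin{enumerate}
\item If $k\alpha_k\to0$, then $W\rho'(W)/\rho(W)\to-1$. For every small $\rho$ the branch contains exactly one pulse. It is nonlinearly stable with rate $\beta_*\rho$, where $\beta_*>0$ does not depend on $\rho$.
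\item If $\sup_kk\alpha_k=\infty$, then there are arbitrarily small $\rho$ for which the branch contains two nonlinearly stable pulses and a spectrally unstable one.
\item In all cases the branch contains a nonlinearly stable pulse for every small $\rho$, with the possible exception of a sequence of values that tends to zero.
\end{enumerate}
\end{theorem}

Item (1) covers every monotone summable sequence and every sequence with $\sum k\alpha_k<\infty$. No lower moment suffices. Indeed, the sequence with $\alpha_{2^n}=(n+1)2^{-n}$ for $n\ge0$ and all other terms zero falls under item (2), although $\sum k^s\alpha_k<\infty$ for every $s<1$.

We do not decide whether exceptional values in item (3) actually occur. Coefficients of mixed sign are covered only by Theorem \ref{thm:cont}, and the constants $\delta$ and $C$ in \eqref{eq:nls} may depend on $h$ and $\rho$.

All the nonlinear statements above follow from our final result.

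\begin{theorem}[see \S\ref{sec:mono}]\label{thm:nl}
Assume that (H$\alpha$0) holds and let $0\le\beta<\min\{r_0,\rho\gamma\}$. Then any pulse that is spectrally stable with margin $\beta$ is nonlinearly stable with some rate larger than $\beta$.
\end{theorem}

\section{The singular perturbation}\label{sec:sing}

In this section and the next we assume (H$\alpha$0) and (HN). Limits are taken as $W\to\infty$, possibly along a sequence, and $C$ denotes positive constants that do not depend on large $W$. We write $\Delta_h=J-\bar\alpha$, where $J$ is convolution with the measure $h^{-2}\sum_{k\ne0}\alpha_{|k|}\delta_{kh}$ and $\bar\alpha$ is the mass of this measure.

The front is smooth with $\int q'=1$, and \eqref{eq:front} shows that $q',q''\in L^1\cap C_0$. The cubic satisfies
\begin{equation}\label{eq:sym}
g(u_*-u)=w_*-g(u),\qquad g'(u_*/2)>0,\qquad g'\le-r_0\ \text{ outside }(0,u_*).
\end{equation}

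\subsection{Strategy}

We begin with the slow profile $u_s(x)$. It vanishes for $x<0$. On $(0,1)$ and $(1,\infty)$ it solves
\[
\tfrac{d}{dx}g(u_s)=T_*\big(u_s-\gamma g(u_s)\big),\qquad u_s(0+)=1,\qquad u_s(1+)=u_*-1.
\]
The definition of $T_*$ implies that $u_s$ decreases to $u_s(1-)=u_*$ on $(0,1)$. On $(1,\infty)$ it increases to zero at an exponential rate. Hence $w_s=g(u_s)$ is continuous, and $u_r=u_s-\one_{(0,1)}$ is Lipschitz and lies in $H^1$. Put $P=-g'(u_s)\ge r_0$ and $z_s=u_s-\gamma w_s$. On $(0,1)$ we have
\begin{equation}\label{eq:zs}
z_s'=-T_*(\gamma+1/P)z_s,\qquad z_s(0+)=1,\qquad z_s(1-)=z_*:=u_*-\gamma w_*>0.
\end{equation}

Let $(Sf)(x)=f(Wx)$. We use the Banach algebra $X=L^2\cap C_0$ and the space $X^1=\{f\in X:f'\in X\}$, with norms
\[
\nrm f_X=\nrm f_\infty+\nrm{Sf}_2=\nrm f_\infty+W^{-1/2}\nrm f_2,\qquad\nrm f_{X^1}=\nrm f_X+\nrm{f'}_X.
\]
For $\eps=\rho/c>0$, the second equation in \eqref{eq:mfde} reads $\ow=K_\eps\ou$ with $K_\eps=\eps(\partial+\eps\gamma)^{-1}$. It remains to solve
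\[
F(u,c,\eps):=cu'-\Delta_hu-g(u)+K_\eps u=0.
\]
We write $\eps=T/W$ and look for zeros of
\[
\mathcal F_W:X^1\times\R\times(0,\infty)\to X\times\R^2,\qquad
\mathcal F_W(u,c,T)=\big(F(u,c,T/W),\ u(0)-\tfrac12u_*,\ u(W)-\tfrac12u_*\big).
\]
Our approximate solution is
\[
u^a=q'*S^{-1}u_s=q-q(\cdot-W)+q'*S^{-1}u_r.
\]
The linear theory is needed both at $u^a$ and at the true pulse, so we introduce the following condition.

\begin{assumption}{hFam}
For each large $W$ we are given $(u,c,T)\in X^1\times\R^2$, and $\nrm{u-u^a}_{X^1}+|c-c_*|+|T-T_*|\to0$.
\end{assumption}

The function $Su^a$ is the convolution of $u_s$ with an approximate identity, and $u_r$ is Lipschitz. Any family that satisfies (hFam) is therefore bounded in $X^1$ and has the properties
\begin{equation}\label{eq:fam}
\begin{gathered}
\nrm{u-q+q(\cdot-W)-S^{-1}u_r}_\infty\to0,\qquad\nrm{u'-q'+q'(\cdot-W)}_\infty\to0,\\
\nrm{Su-u_s}_2\to0,\qquad\nrm{S(u')}_2\to0.
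\end{gathered}
\end{equation}
In particular, $u\to q$ and $u(W+\cdot)\to u_*-q$ locally uniformly, and $Su\to u_s$ pointwise outside $\{0,1\}$.

\begin{proposition}\label{prop:inv}
Assume that (hFam) holds. Then $D\mathcal F_W(u,c,T)$ is invertible for large $W$, and the norm of its inverse is bounded independently of $W$.
\end{proposition}

\begin{lemma}\label{lem:res}
We have $\mathcal F_W(u^a,c_*,T_*)\to0$ in $X\times\R^2$.
\end{lemma}

\begin{proof}
The two scalar components tend to zero by \eqref{eq:fam}. The operator $SK_{T_*/W}S^{-1}=K_{T_*}$ is convolution with a function in $L^1\cap L^2$, and it maps $u_s$ to $w_s$. Hence $SK_{T_*/W}u^a\to w_s$ in $L^2\cap L^\infty$. The operators $S\Delta_hS^{-1}$ are uniformly bounded on $L^2$ and tend to zero strongly, by dominated convergence in $k$. Together with \eqref{eq:fam} this gives $SF\to-g(u_s)+w_s=0$ in $L^2$.

Dominated convergence also gives $\nrm{\Delta_hS^{-1}u_r}_\infty\to0$. Using \eqref{eq:front}, we find uniformly in $\xi$ that
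\[
F(\xi)=g(y_1)-g(y_2)-g\big(y_1-y_2+u_r(x)\big)+w_s(x)+o(1),
\]
where $y_1=q(\xi)$, $y_2=q(\xi-W)$ and $x=\xi/W$. Take any sequence of pairs $(W,\xi)$ along which $(y_1,y_2,x)$ converges in $[0,1]^2\times[-\infty,\infty]$. The limit satisfies one of the following:
\[
x<0,\ y_1=y_2=0;\qquad x=0,\ y_2=0;\qquad0<x<1,\ y_1=1,\ y_2=0;
\]
\[
x=1,\ y_1=1;\qquad x>1,\ y_1=y_2=1.
\]
The expression above vanishes in each case, by \eqref{eq:sym} when $x=1$. Hence $\nrm F_\infty\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The operator $SK_{T/W}S^{-1}=K_T$ does not depend on $W$, and $X$ is an algebra. The second derivative of $\mathcal F_W$ is therefore bounded, uniformly in $W$, on a ball of fixed radius around $(u^a,c_*,T_*)$. By Proposition \ref{prop:inv} and Lemma \ref{lem:res}, the Newton map with the derivative frozen at the centre is a contraction on a smaller ball of fixed radius. Thus $\mathcal F_W$ has exactly one zero in that ball, which is the local uniqueness that we assert. Its distance to the centre tends to zero, so these zeros satisfy (hFam). We put $\ou_W=u$, $\ow_W=K_{T/W}u$ and $\rho=cT/W$.

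The map $(u,c,\eps,W)\mapsto(F(u,c,\eps),u(0),u(W))$ is $C^1$, and both $u^a$ and the norms depend continuously on $W$. Proposition \ref{prop:inv}, the implicit function theorem and uniqueness show that the zeros form a $C^1$-curve.

The limits follow from \eqref{eq:fam}. Since $q'>0$ by Lemma \ref{lem:front} below, \eqref{eq:fam} also shows that $u$ is strictly monotone on intervals of any fixed length around $0$ and $W$. Outside two such intervals $u$ is close to $S^{-1}u_s$, which takes no values in $(0,u_*)$. Hence $u$ equals $u_*/2$ only at $0$ and $W$.
\end{proof}

\subsection{Preliminaries}

Fix $0<c_-<c_*<c_+$ such that $\bar\alpha c_+<(\bar\alpha+r_0/4)c_-$.

\begin{lemma}\label{lem:green}
There is a function $0\le\Gamma\in L^1\cap L^\infty$ that tends to zero at $\pm\infty$ and has the following properties. Let $c\in[c_-,c_+]$, and let $p\in L^\infty$ satisfy $\Re p\ge r_0/4$.
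\begin{enumerate}
\item The operator $c\partial-\Delta_h+p$ has a bounded inverse $G$ on $L^r$ for $1\le r\le\infty$, and $|Gf|\le\Gamma*|f|$.
\item We have $G=\sum_{n\ge0}(G^0J)^nG^0$ with $G^0=(c\partial+\bar\alpha+p)^{-1}$. If $p$ is real, all these terms preserve non-negativity. If $r_0/4\le p_0\le\Re p$, then $|Gf|\le G_0|f|$, where $G_0$ is the inverse associated with $p_0$.
\item If $k\alpha_k\to0$, then $|\xi|\Gamma(\xi)\to0$ as $|\xi|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $G^0$ has the kernel $c^{-1}\one_{\xi>y}\exp(-c^{-1}\int_y^\xi(\bar\alpha+p))$. Its modulus is at most $\Gamma^0(\xi-y)$, where
\[
\Gamma^0(\xi)=c_-^{-1}\one_{\xi>0}\,e^{-(\bar\alpha+r_0/4)\xi/c_+}.
\]
The function $f_0=J\Gamma^0$ has $\nrm{f_0}_1<1$. Items (1) and (2) now follow from the Neumann series, with $\Gamma=\sum_{n\ge0}f_0^{*n}*\Gamma^0$. The convolution of a finite measure with a bounded function that vanishes at infinity again vanishes at infinity. This applies to $\Gamma$.

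If $k\alpha_k\to0$, then $|\xi|f_0(\xi)$ is bounded and vanishes at infinity, because $\Gamma^0$ decays exponentially. The triangle inequality gives
\[
|\cdot|\,\Gamma\le(|\cdot|f_0)*\sum_{n\ge1}nf_0^{*(n-1)}*\Gamma^0+(|\cdot|\Gamma^0)*\sum_{n\ge0}f_0^{*n}.
\]
Both sums are finite measures, which proves (3).
\end{proof}

\begin{lemma}\label{lem:harnack}
For any $b,R>0$ there is $C$ with the following property. If $c\in[c_-,c_+]$ and $y\ge0$ is a bounded Lipschitz function with $cy'+by\ge Jy$ almost everywhere, then $y(\xi)\le Cy(\xi')$ whenever $|\xi-\xi'|\le2R$. In particular, either $y>0$ or $y\equiv0$.
\end{lemma}

\begin{proof}
Since $Jy\ge0$, we have $y(\xi+s)\ge e^{-bs/c}y(\xi)$ for $s\ge0$. Pick $k$ with $\alpha_k>0$ and put $s_0=kh/2$. Then
\[
y(\xi)\ge\frac{\alpha_k}{ch^2}\int_{\xi-s_0}^\xi e^{-b(\xi-s)/c}\,y(s+2s_0)\,ds\ge C^{-1}y(\xi+s_0).
\]
A bounded number of applications of these two inequalities gives the result.
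\end{proof}

We now split the linearisation around the front into a coercive part and a part with compact support. Put
\[
m_*=\max\{g'(q)+\tfrac12r_0,0\},\qquad p_*=m_*-g'(q)\ge\tfrac12r_0.
\]
Fix $R$ so large that $g'<-r_0/2$ at all points within distance $2[q(-R)+1-q(R)]$ of $\R\setminus(0,u_*)$. Then $m_*$ vanishes outside $I=[-R,R]$. For $\Re\lambda\ge-r_0/4$ we define
\[
G_*(\lambda)=(c_*\partial-\Delta_h+p_*+\lambda)^{-1},\qquad B_*(\lambda)v=[G_*(\lambda)(m_*v)]\big|_I .
\]
The operator $B_*(\lambda)$ is compact on $C(I)$ by the Arzel\`a-Ascoli theorem. Writing $G_*=G_*(0)$, we have $q'=G_*(m_*q')$. We introduce
\[
\phi=q'|_I,\qquad\chi=(G_*q')|_I,\qquad\chi_0=(G_*1)|_I,\qquad\chi_1=(G_*q)|_I.
\]

\begin{lemma}\label{lem:front}
We have $q'>0$. If $\Re\lambda\ge0$ and $\lambda\notin(2\pi ic_*/h)\Z$, then $1-B_*(\lambda)$ is invertible. The kernel of $1-B_*(0)$ is spanned by $\phi$, and its range is the kernel of a positive linear functional $\psi$ on $C(I)$ with $\psi(\chi)=1$. Moreover,
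\begin{equation}\label{eq:M}
M:=T_*z_*\psi(\chi_0)>0.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:harnack} shows that $q'$, $\chi$ and $\chi_0$ are strictly positive. Suppose that $\Re\lambda\ge0$ and that $v\ne0$ satisfies $v=B_*(\lambda)v$. Extend $v$ to $\R$ by $v=G_*(\lambda)(m_*v)$, so that
\[
c_*v'+\big(\lambda+\bar\alpha-g'(q)\big)v=Jv.
\]
Normalise $\max_I|v|/q'=1$. Then $|v|\le G_*(m_*|v|)\le q'$ on $\R$. The function $y=q'-|v|\ge0$ has a zero and satisfies $c_*y'+(\bar\alpha-g'(q))y\ge Jy$ almost everywhere. Hence $y\equiv0$ by Lemma \ref{lem:harnack}. The quotient $\omega=v/q'$ therefore has modulus one, and
\[
q'\,(c_*\omega'+\lambda\omega)=h^{-2}\sum_{k\ne0}\alpha_{|k|}\,q'(\cdot+kh)\,[\omega(\cdot+kh)-\omega].
\]
Multiply by $\overline\omega$ and take real parts. The left side becomes $q'\Re\lambda\ge0$, and each term on the right becomes non-positive. Thus $\omega(\cdot+kh)=\omega$ whenever $\alpha_k>0$. These integers $k$ generate $\Z$, because $A>0$ on $(0,2\pi)$. So $\omega$ has period $h$ and $c_*\omega'+\lambda\omega=0$. This forces $\lambda\in(2\pi ic_*/h)\Z$, and $\omega$ is constant if $\lambda=0$.

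The positive operator $B_*(0)$ fixes the strictly positive function $\phi$, so its powers are bounded. Its eigenvalue $1$ is therefore algebraically simple. The spectral projection $\lim_{t\downarrow1}(t-1)(t-B_*(0))^{-1}$ is positive, so it has the form $v\mapsto\psi(v)\phi$ with $\psi$ positive and non-zero. It remains to rescale $\psi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:inv}}

We assume (hFam) and write $\eps=T/W$ and $\rho=c\eps$. Set $\xi_1=0$, $\xi_2=W$ and $x_i=\xi_i/W$, together with
\[
m=\max\{g'(u)+\tfrac12r_0,0\},\qquad p=m-g'(u)\ge\tfrac12r_0.
\]
By \eqref{eq:fam} and the choice of $R$, the function $m$ vanishes outside the two windows $\xi_i+I$ when $W$ is large. By \eqref{eq:sym} we have $(m,p)(\xi_i+\cdot)\to(m_*,p_*)$ locally uniformly for $i=1,2$. In addition, $Sp\to P$ boundedly and almost everywhere.

For $\lambda$ in the half-plane $\Lambda=\{\Re\lambda\ge-\rho\gamma/2\}$ we introduce
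\begin{align*}
K(\lambda)&=\rho(c\partial+\rho\gamma+\lambda)^{-1},&
G(\lambda)&=(c\partial-\Delta_h+p+\lambda)^{-1},\\
\cH(\lambda)&=c\partial-\Delta_h+p+\lambda+K(\lambda),&
\cT(\lambda)&=\cH(\lambda)-m.
\end{align*}
Here $G(\lambda)$ is defined on the larger set $\Re\lambda\ge-r_0/4$. Note that $K(0)=K_\eps$ and $\cT(0)=D_uF$. The operator $K(\lambda)$ is convolution with $\kappa(\xi)=\eps e^{-(\eps\gamma+\lambda/c)\xi}\one_{\xi>0}$, and
\begin{equation}\label{eq:kappa}
\nrm\kappa_1\le C,\qquad\nrm\kappa_2\le CW^{-1/2},\qquad\nrm\kappa_\infty\le CW^{-1}.
\end{equation}
The Fourier symbols of $K(\lambda)$ and $-\Delta_h$ have non-negative real parts. So $\cH(\lambda)$ is a bounded perturbation of the skew-adjoint operator $c\partial$, with $\Re\langle\cH v,v\rangle\ge\frac14r_0\nrm v_2^2$. It follows that $\cH(\lambda):H^1\to L^2$ is invertible and that $\nrm{\cH^{-1}f}_2\le C\nrm f_2$. The resolvent identities give
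\begin{equation}\label{eq:resid}
\cH^{-1}=G-GK\cH^{-1}=G-G\widetilde KG,\qquad\widetilde K=K-K\cH^{-1}K.
\end{equation}
From \eqref{eq:kappa} and Young's inequality we obtain
\begin{equation}\label{eq:bounds}
\nrm{K\cH^{-1}f}_\infty\le C\nrm{Sf}_2,\qquad\nrm{\widetilde Kf}_\infty\le CW^{-1}\nrm f_1,\qquad\nrm{\cH(0)^{-1}f}_{X^1}\le C\nrm f_X.
\end{equation}
The last bound follows from the first, \eqref{eq:resid} and Lemma \ref{lem:green}, with the derivative estimated from the equation.

We now restrict to the windows. Let $\cR v=(v|_I,v(W+\cdot)|_I)\in C(I)^2$. For $\bv=(v_1,v_2)\in C(I)^2$, let $\cE\bv$ equal $m\,v_i(\cdot-\xi_i)$ on $\xi_i+I$ and zero elsewhere. Then $\cE\cR$ is multiplication by $m$. On $C(I)^2$ we define
\[
\bB(\lambda)=\cR\cH^{-1}\cE=\bG(\lambda)-W^{-1}\bN(\lambda),\qquad\bG=\cR G\cE,\qquad\bN=W\cR G\widetilde KG\cE.
\]
The equation $\cT(\lambda)v=f$ is equivalent to
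\begin{equation}\label{eq:BS}
(1-\bB(\lambda))\bv=\cR\cH^{-1}f,\qquad v=\cH^{-1}(\cE\bv+f),
\end{equation}
and then $\bv=\cR v$. Finally, we write
\[
f_\eps=\eps\,\partial_\eps F(u,c,\eps)=K_\eps(u-\gamma K_\eps u).
\]

\begin{lemma}\label{lem:lim}
Assume that (hFam) holds.
\begin{enumerate}
\item We have $\bG(\lambda)\to\diag(B_*(\lambda),B_*(\lambda))$ in norm, uniformly on compact subsets of $\{\Re\lambda\ge-r_0/4\}$. In addition, $\nrm{\bN(\lambda)}\le C$ on $\Lambda$.
\item We have $\cR\cH(0)^{-1}u'\to(\chi,-\chi)$ and $\cR\cH(0)^{-1}f_\eps\to(0,T_*z_*\chi_0)$.
\item If $\lambda\in\Lambda$ and $W\lambda/c\to\mu\in\C$, then for each $b\in\C^2$ we have
\[
\bN(\lambda)(b_1\phi,b_2\phi)\to T_*\big(b_1\chi_1,\ b_2\chi_1+b_1z_*e^{-\mu}\chi_0\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The fast scale.} Let $G^{(i)}(\lambda)$ be the operator $G(\lambda)$ in the coordinate $\xi-\xi_i$. If $\lambda\to\lambda_\infty$, then
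\[
G^{(i)}(\lambda)-G_*(\lambda_\infty)=G^{(i)}(\lambda)\big[(c_*-c)\partial+p_*-p(\xi_i+\cdot)+\lambda_\infty-\lambda\big]G_*(\lambda_\infty).
\]
The coefficients in the bracket tend to zero boundedly and locally uniformly. Domination by $\Gamma$ therefore has two consequences.
\begin{itemize}
\item[(a)] The difference $G^{(i)}(\lambda)f-G_*(\lambda_\infty)f$ tends to zero in $L^1\cap L^\infty$, uniformly for $|f|\le\one_I$. Indeed, $|G_*(\lambda_\infty)f|\le\Gamma*\one_I\in L^1\cap C_0$, and $\partial G_*(\lambda_\infty)f$ is bounded in $L^1\cap L^\infty$.
\item[(b)] If $f\to f_\infty$ boundedly and locally uniformly, then $G^{(i)}(\lambda)f\to G_*(\lambda_\infty)f_\infty$ locally uniformly.
\end{itemize}
Statement (a) gives the limits of the diagonal blocks of $\bG$. The other two blocks satisfy
\begin{equation}\label{eq:off}
\nrm{\bG_{12}(\lambda)}+\nrm{\bG_{21}(\lambda)}\le C\sup_{|\xi|\ge W-2R}\Gamma(\xi)\to0.
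\end{equation}
The bound on $\bN$ follows from \eqref{eq:bounds}, so (1) is proved. By \eqref{eq:fam} and \eqref{eq:bounds} we have $\nrm{K\cH^{-1}u'}_\infty\to0$. The first limit in (2) now follows from \eqref{eq:resid} and (b).

\emph{The slow scale.} Suppose that $W\lambda/c\to\mu$. Then $SKS^{-1}$ is convolution with $WS\kappa$, which converges in $L^1\cap L^2$ to
\[
\kappa_\mu(x)=T_*e^{-(\gamma T_*+\mu)x}\one_{x>0}.
\]
Let $\cK_\mu$ denote convolution with $\kappa_\mu$. The bounded operator $P+\cK_\mu$ on $L^2$ has real part at least $r_0$, so it is invertible. For each $\varphi\in H^1$ we have $S\cH S^{-1}\varphi\to(P+\cK_\mu)\varphi$ in $L^2$. Since the inverses are uniformly bounded and $(P+\cK_\mu)H^1$ is dense, $S\cH^{-1}S^{-1}\to(P+\cK_\mu)^{-1}$ strongly. Consequently, if $Sf\to f_\infty$ in $L^2$, then
\begin{equation}\label{eq:slow}
SK\cH^{-1}f\to Y:=\cK_\mu(P+\cK_\mu)^{-1}f_\infty\quad\text{uniformly.}
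\end{equation}
The function $Y$ is continuous. The difference $Z=f_\infty-Y\in L^2$ satisfies $Y=\cK_\mu(Z/P)$, and hence
\begin{equation}\label{eq:Z}
Z'+(\mu+\gamma T_*+T_*/P)Z=f_\infty'+(\mu+\gamma T_*)f_\infty
\end{equation}
in the sense of distributions. Non-zero solutions of the homogeneous equation grow as $x\to-\infty$, so \eqref{eq:Z} determines $Z$.

Take $\lambda=0$ and $f=f_\eps$. Then $Sf\to\cK_0z_s$ both in $L^2$ and uniformly, and the right side of \eqref{eq:Z} is $T_*z_s$. By \eqref{eq:zs}, the continuous function $Z$ vanishes for $x\le0$ and equals $T_*xz_s(x)$ on $(0,1)$. Thus $f-K\cH^{-1}f$ converges to $0$ locally around $\xi_1$ and to $T_*z_*$ locally around $\xi_2$. The second limit in (2) follows from \eqref{eq:resid} and (b).

For (3), let $b$ be the $j$-th unit vector and put $v=G\cE(b_1\phi,b_2\phi)$. By (a) we have $v(\xi_j+\cdot)\to q'$ in $L^1$. Take $f=WKv$, so that
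\[
f(\xi_i+\xi)=\int W\kappa(\xi_i-\xi_j+\xi-y)\,v(\xi_j+y)\,dy.
\]
This converges boundedly and locally uniformly in $\xi$. The limit is $T_*q(\xi)$ if $i=j$, zero if $i<j$, and $\kappa_\mu(1)$ if $i>j$. Minkowski's inequality and the continuity of translations show that $Sf\to\kappa_\mu(\cdot-x_j)$ in $L^2$. The right side of \eqref{eq:Z} is now $T_*\delta_{x_j}$, so
\[
Z(x)=T_*\one_{x>x_j}\exp\Big(-\int_{x_j}^x(\mu+\gamma T_*+T_*/P)\Big).
\]
In particular $Y=0$ for $x\le x_j$. For $j=1$, \eqref{eq:zs} gives $\kappa_\mu(1)-Y(1)=T_*z_*e^{-\mu}$. Hence $W\widetilde Kv=f-K\cH^{-1}f$ converges locally around $\xi_i$ to $T_*q$, $0$ and $T_*z_*e^{-\mu}$ in the three respective cases. An application of (b) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Given $f\in X$ and $s\in\R^2$, we must solve
\[
\cT(0)v+t_1u'+t_2f_\eps=f,\qquad v(0)=s_1,\qquad v(W)=s_2
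\]
for $(v,t_1,t_2)$, where $Tt_2$ is the increment of $T$. By \eqref{eq:BS} this amounts to inverting the operator
\[
(\bv,t_1,t_2)\mapsto\Big((1-\bB(0))\bv+t_1\cR\cH^{-1}u'+t_2\cR\cH^{-1}f_\eps,\ v_1(0),\ v_2(0)\Big)
\]
on $C(I)^2\times\R^2$. By Lemma \ref{lem:lim} it converges in norm to a Fredholm operator of index zero, whose first two components are
\[
(1-B_*(0))v_1+t_1\chi,\qquad(1-B_*(0))v_2-t_1\chi+t_2T_*z_*\chi_0.
\]
Consider an element of the kernel of this limit. Applying $\psi$ gives $t_1=0$ and then $Mt_2=0$. So each $v_i$ is a multiple of $\phi$ that vanishes at $0$, which means that $v_i=0$. The limit is therefore invertible, and
\[
\nrm\bv+|t_1|+|t_2|\le C(\nrm f_X+|s|)
\]
for large $W$. The functions $u'$ and $f_\eps$ are bounded in $X$. The bound on $\nrm v_{X^1}$ hence follows from \eqref{eq:BS} and \eqref{eq:bounds}.
\end{proof}

\subsection{The non-pinning condition}

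We close this section by verifying that the front required in (HN) is available without any decay assumption.

\begin{lemma}\label{lem:pin}
Assume that (H$\alpha$0) holds with $\alpha_k\ge0$. Then \eqref{eq:front} has a non-decreasing solution with $c_*>0$ if $r_0<\frac12$ is fixed and $h$ is small, and also if $h$ is fixed and $r_0$ is small.
\end{lemma}

\begin{proof}
Yagisita \cite{Yagisita} proved that $u_t=\mu*u-u+f(u)$ has a monotone travelling front from $0$ to $1$ for every Borel probability measure $\mu$ and every smooth bistable $f$ with positive derivative at its intermediate zero. After rescaling time, this gives a monotone solution of \eqref{eq:front} with some $c_*\in\R$. If $c_*\ne0$, multiplication by $q'$ gives $c_*\int(q')^2=\int_0^1g>0$, as desired.

If $c_*=0$, then restriction to a suitable translate of $h\Z$ gives a non-decreasing equilibrium $(q_j)$ of the scalar LDE, with limits $0$ and $1$. Multiply its equation by $q_{j+1}-q_{j-1}$ and sum over $j$. The coupling terms telescope and cancel, leaving
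\begin{equation}\label{eq:trap}
\sum_jg(q_j)(q_{j+1}-q_{j-1})=0.
\end{equation}

Suppose that such equilibria exist for a sequence $h\to0$. Centre the increments $d_j=q_{j+1}-q_j$ at their maximum. Any pointwise limit is a summable sequence with $\sum_k\alpha_k[d_{j+k}+d_{j-k}-2d_j]=0$, and so it vanishes because $A>0$. Thus $\max_jd_j\to0$, and the sum in \eqref{eq:trap} tends to $2\int_0^1g>0$. This is a contradiction.

Suppose instead that they exist for a sequence $r_0\to0$. Normalise $q_0\le\frac12\le q_1$ and pass to a pointwise limit. It is an equilibrium for $g(u)=u^2(1-u)$. Since $g\ge-r_0$ on $[0,1]$, \eqref{eq:trap} shows that the limit satisfies $g(q_j)(q_{j+1}-q_{j-1})=0$ for all $j$. If $q_0>0$, induction gives $q_j\equiv\frac12$, which is not an equilibrium. If $q_0=0$, the equation at $j=0$ reads $\sum_{k>0}\alpha_kq_k=0$, which is also impossible.
\end{proof}

\section{The point spectrum}\label{sec:spec}

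We now apply the results of \S\ref{sec:sing} with $u=\ou_W$ and prove Theorems \ref{thm:slope} and \ref{thm:tail}. In this section a dot denotes $d/dW$. Eliminating the second component shows that the kernels of $\cL+\lambda$, $\cT(\lambda)$ and $1-\bB(\lambda)$ are isomorphic for $\lambda\in\Lambda$. We call $\lambda$ an \emph{eigenvalue} if they are non-trivial. The same elimination shows that $(\ou_W',\ow_W')$ lies in the range of $\cL$ if and only if $\cT(0)v=f_c$ is solvable, where
\begin{equation}\label{eq:fc}
f_c=\cT'(0)u'=u'-\rho^{-1}K_\eps^2u'=u'-c^{-1}f_\eps.
\end{equation}
The last equality uses $u-\gamma K_\eps u=\eps^{-1}K_\eps u'$.

\subsection{Reduction to a $2\times2$ matrix}

Let $\bB_*=\diag(B_*(0),B_*(0))$. For an operator $\bB$ on $C(I)^2$ and data $\mathbf f\in C(I)^2$, $b\in\C^2$, consider the bordered problem
\begin{equation}\label{eq:grushin}
(1-\bB)\bv+\mathbf f=(s_1\chi,s_2\chi),\qquad v_i(0)=b_i\phi(0)\quad(i=1,2),
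\end{equation}
for the unknowns $\bv$ and $s\in\C^2$. By Lemma \ref{lem:front} it is uniquely solvable for $\bB=\bB_*$, and hence for all $\bB$ near $\bB_*$. We write
\[
s=\cM[\bB]b+\Pi[\bB]\mathbf f,
\]
and we write $\bv=\cV[\bB]b$ when $\mathbf f=0$. These operators depend analytically on $\bB$, with
\[
\cM[\bB_*]=0,\qquad\Pi[\bB_*]\mathbf f=(\psi(f_1),\psi(f_2)),\qquad\cV[\bB_*]b=(b_1\phi,b_2\phi).
\]
The kernels of $1-\bB$ and $\cM[\bB]$ are isomorphic. Moving the difference of two operators into $\mathbf f$ gives the identity
\begin{equation}\label{eq:diff}
\cM[\bB^2]-\cM[\bB^1]=-\Pi[\bB^1]\,(\bB^2-\bB^1)\,\cV[\bB^2].
\end{equation}

For large $W$ and $\lambda\in\Lambda$ in a fixed small disc around zero, we put
\[
\cM(\lambda)=\cM[\bB(\lambda)],\qquad E(\lambda)=\det\cM(\lambda).
\]
The function $E$ is analytic and real for real $\lambda$, and its zeros are the eigenvalues in this region. With the notation
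\[
b[v]=\phi(0)^{-1}(v(0),v(W)),\qquad\Pi_0=\Pi[\bB(0)]\,\cR\cH(0)^{-1},
\]
we obtain from \eqref{eq:BS} the implication
\begin{equation}\label{eq:impl}
\cT(0)v+f=0\quad\Longrightarrow\quad\cM(0)b[v]+\Pi_0f=0.
\end{equation}
In particular, $\cM(0)b^0=0$ for $b^0=b[u']$, and $b^0\to(1,-1)$.

The direct interaction between the front and the back is measured by
\[
e_1=\psi(\bG_{12}(0)\phi)\ge0,\qquad e_2=\psi(\bG_{21}(0)\phi)\ge0,\qquad\sigma=W^{-1}+e_1+e_2.
\]

\begin{lemma}\label{lem:e}
We have $\sigma\to0$, $\nrm{\bG_{12}(0)}\le Ce_1$ and $\nrm{\bG_{21}(0)}\le Ce_2$. If $k\alpha_k\to0$, then $We_1,We_2\to0$. If $W=kh$ for some integer $k$, then $e_1\ge C^{-1}\alpha_k$.
\end{lemma}

\begin{proof}
The limits follow from \eqref{eq:off} and Lemma \ref{lem:green}. Let $f=\cE(0,\phi)\ge0$. By positivity and Lemma \ref{lem:harnack},
\[
\nrm{\bG_{12}(0)}\le C\max_IG(0)f\le C\min_IG(0)f\le Ce_1.
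\]
The other block is treated in the same way.

Since $m_*(0)>0$, there is a fixed $r\in(0,R)$ such that $f\ge C^{-1}$ on $W+[-r,r]$. Then $G^0f\ge C^{-1}$ on $W+[0,r]$. If $W=kh$, it follows that $JG^0f\ge C^{-1}\alpha_k$ on $[0,r]$. Hence $G(0)f\ge G^0JG^0f\ge C^{-1}\alpha_k$ at the point $r\in I$, which gives the lower bound for $e_1$.
\end{proof}

\begin{lemma}\label{lem:M}
With $M$ as in \eqref{eq:M}, we have
\begin{equation}\label{eq:M0}
\cM(0)=\begin{pmatrix}-e_1&-e_1\\M/W-e_2&M/W-e_2\end{pmatrix}+o(\sigma).
\end{equation}
If $\lambda\in\Lambda$ and $\lambda\to0$, then
\begin{equation}\label{eq:M1}
\cM(\lambda)=\cM(0)+\lambda\big(\mathrm{Id}+o(1)\big)+O(W^{-1}).
\end{equation}
If in addition $W\lambda/c\to\mu\in\C$, then
\begin{equation}\label{eq:M2}
W\big(\cM(\lambda)-\cM(0)\big)\to\begin{pmatrix}c_*\mu&0\\M(e^{-\mu}-1)&c_*\mu\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
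Apply \eqref{eq:diff} with $\bB^2=\bB(0)$ and $\bB^1=\diag(\bG_{11}(0),\bG_{22}(0))$. The matrix $\cM[\bB^1]$ is diagonal, and $\nrm{\bB^2-\bB^1}=O(\sigma)$ by Lemma \ref{lem:e}. We may therefore replace $\Pi$ and $\cV$ by their values at $\bB_*$, at the cost of an error $o(\sigma)$. Lemma \ref{lem:lim}(3) with $\mu=0$ then yields the off-diagonal entries in \eqref{eq:M0}. The diagonal entries follow from $\cM(0)b^0=0$.

By Lemma \ref{lem:lim}(1) and Cauchy's estimates,
\[
\bG(\lambda)-\bG(0)=\lambda\big[\diag(B_*'(0),B_*'(0))+o(1)\big].
\]
We also have $B_*'(0)\phi=-G_*^2(m_*q')|_I=-\chi$. Now apply \eqref{eq:diff} to $\bB(\lambda)$ and $\bB(0)$. The bound on $\bN$ gives \eqref{eq:M1}, and Lemma \ref{lem:lim}(3) gives \eqref{eq:M2}.
\end{proof}

\begin{lemma}\label{lem:slope}
We have $E(0)=0$ and $E'(0)=-M_W\dot\rho/\rho$, where $M_W\to M$. Moreover,
\begin{equation}\label{eq:slope}
M\,\frac{\dot\rho}\rho=-\frac MW+\Big(1+\frac M{c_*}\Big)e_1+e_2+o(\sigma).
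\end{equation}
For large $W$, the zero eigenvalue of $\cL$ is simple if and only if $\dot\rho\ne0$.
\end{lemma}

\begin{proof}
Differentiating $\mathcal F_W=0$ along the branch and using \eqref{eq:fc}, we find
\begin{equation}\label{eq:dW}
\cT(0)\dot u+\dot cf_c+(\dot\rho/\rho)f_\eps=0,\qquad\dot u(0)=0,\qquad\dot u(W)=-u'(W).
\end{equation}
Put $b^1=b[\dot u]$, $a_c=\Pi_0f_c$ and $a_\rho=\Pi_0f_\eps$. By \eqref{eq:fam} and Lemma \ref{lem:lim}(2),
\[
b^1\to(0,1),\qquad a_c\to(1,-1-M/c_*),\qquad a_\rho\to(0,M).
\]
The implication \eqref{eq:impl} gives $\cM(0)b^1+\dot ca_c+(\dot\rho/\rho)a_\rho=0$. Hence
\begin{equation}\label{eq:det}
\det\big(a_c,\cM(0)b^1\big)=-(\dot\rho/\rho)\det(a_c,a_\rho),\qquad\det(a_c,a_\rho)\to M.
\end{equation}
Inserting \eqref{eq:M0} proves \eqref{eq:slope}.

Next, we have $\cV[\bB(0)]b^0=\cR u'$ and $\cH(0)^{-1}\cE\cR u'=u'$. Since $\bB'(0)=-\cR\cH^{-1}\cT'(0)\cH^{-1}\cE$, \eqref{eq:diff} yields $\cM'(0)b^0=a_c$. Differentiating the identity
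\[
E(\lambda)\det(b^0,b^1)=\det\big(\cM(\lambda)b^0,\cM(\lambda)b^1\big)
\]
at $\lambda=0$ gives $E'(0)\det(b^0,b^1)=\det(a_c,\cM(0)b^1)$. The formula for $E'(0)$ follows from \eqref{eq:det} and $\det(b^0,b^1)\to1$.

If $\dot\rho\ne0$, then \eqref{eq:det} shows that $\cM(0)$ has rank one and that $a_c$ is not in its range. By \eqref{eq:impl} the equation $\cT(0)v=f_c$ has no solution, so zero is simple. If $\dot\rho=0$, then $\cT(0)\dot u=-\dot cf_c$, and $\dot u$ is not a multiple of $u'$. So zero is not simple, whether or not $\dot c$ vanishes.
\end{proof}

\subsection{Location of the eigenvalues}

\begin{lemma}\label{lem:loc}
Consider a sequence $W\to\infty$ with eigenvalues $\lambda\in\Lambda$ that satisfy $|\Im\lambda|\le\pi c/h$. Then $\lambda=O(\sigma)$.
\end{lemma}

\begin{proof}
Testing $\cT(\lambda)v=0$ against $v$ gives $\Re\lambda\le\max g'$, so the sequence is bounded. Any limit point $\lambda_\infty$ has $\Re\lambda_\infty\ge0$ and $|\Im\lambda_\infty|\le\pi c_*/h$. By Lemma \ref{lem:lim}(1), the operator $1-B_*(\lambda_\infty)$ is not invertible. Lemma \ref{lem:front} hence shows that $\lambda\to0$. By Lemma \ref{lem:M}, the singular matrix $\cM(\lambda)$ equals $\lambda(\mathrm{Id}+o(1))+O(\sigma)$, and the claim follows.
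\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Item (3) and the simplicity required in item (1) follow from Lemma \ref{lem:slope}. Nonlinear stability follows from Theorem \ref{thm:nl}. It remains to locate the non-zero eigenvalues. It suffices to show that every sequence $W\to\infty$ has a subsequence along which the assertions hold. There are two cases.

\emph{The case $W\sigma\to\infty$.} Here \eqref{eq:slope} shows that $\dot\rho>0$. We may assume that $e_1/\sigma\to t$, so that $e_2/\sigma\to1-t$. For fixed $s>0$, \eqref{eq:M0} and \eqref{eq:M1} give
\[
\sigma^{-2}E(\sigma s)\to\det\begin{pmatrix}s-t&-t\\t-1&s+t-1\end{pmatrix}=s(s-1).
\]
Thus $E$ changes sign on $(\sigma/2,2\sigma)$, and the pulse is spectrally unstable.

\emph{The case of bounded $W\sigma$.} We may assume that $We_i\to\bar e_i\ge0$. By \eqref{eq:M0} and \eqref{eq:M2},
\[
W\cM(c\mu/W)\to\begin{pmatrix}c_*\mu-\bar e_1&-\bar e_1\\Me^{-\mu}-\bar e_2&c_*\mu+M-\bar e_2\end{pmatrix}
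\]
locally uniformly on $\Re\mu>-\gamma T_*/2$. Since $E(0)=0$, the functions $Q_W(\mu)=W^2E(c\mu/W)/(c\mu)$ are analytic. They converge locally uniformly on this half-plane to
\begin{equation}\label{eq:Q}
Q(\mu)=c_*\mu+M-\bar e_1-\bar e_2-\frac{\bar e_1M}{c_*}\int_0^1e^{-\mu s}\,ds.
\end{equation}
By Lemma \ref{lem:slope}, the number $Q_W(0)=WE'(0)$ has the sign of $-\dot\rho$.

If $\dot\rho>0$, then $Q_W(0)<0$, while $Q_W(\mu)>0$ for a large fixed $\mu>0$. So there is a positive eigenvalue.

Suppose that $\dot\rho<0$ along the sequence. Then $Q_W(0)>0$ and $Q(0)\ge0$. For $\Re\mu\ge0$ we have $\Re Q(\mu)\ge Q(0)+c_*\Re\mu$. For real $y\ne0$, either $\bar e_1>0$ and $\Re Q(iy)>Q(0)$, or $\bar e_1=0$ and $\Im Q(iy)\ne0$. Hence $\mu=0$ is the only possible zero of $Q$ in the closed right half-plane. We also have $Q'(0)>0$.

Assume, for a contradiction, that there are eigenvalues $\lambda\ne0$ with $\Re\lambda\ge0$ and $|\Im\lambda|\le\pi c/h$ along a subsequence. By Lemma \ref{lem:loc} the zeros $\mu_W=W\lambda/c$ of $Q_W$ are bounded. So they tend to $0$, and $Q(0)=0$. By Hurwitz's theorem, $\mu_W$ is the only zero of $Q_W$ in a fixed disc around the origin. Since non-real zeros come in conjugate pairs, $\mu_W$ is real and positive. This is impossible, because $Q_W(0)>0$ and $Q_W'>0$ on a fixed real neighbourhood of $0$.
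\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
(1) Lemma \ref{lem:e} and \eqref{eq:slope} give $W\dot\rho/\rho\to-1$. After increasing $W_0$, the function $\rho(W)$ is therefore strictly decreasing and the zero eigenvalue is simple. In \eqref{eq:Q} we have $Q(\mu)=c_*\mu+M$. Fix
\[
0<\beta_*<\min\{\gamma/2,\ M/(c_*T_*)\}.
\]
Suppose that there were non-zero eigenvalues with $\Re\lambda\ge-\beta_*\rho$ and $|\Im\lambda|\le\pi c/h$ along a sequence $W\to\infty$. By Lemma \ref{lem:loc}, a subsequence of $W\lambda/c$ would converge to a zero of $Q$ with real part at least $-\beta_*T_*>-M/c_*$. There is no such zero. The pulse is therefore spectrally stable with margin $\beta_*\rho$, and Theorem \ref{thm:nl} applies.

(3) The map $F$ is real analytic in $(u,c,\eps)$. By Proposition \ref{prop:inv}, the derivative of $(F,u(0))$ at a point of the branch is surjective with a one-dimensional kernel. The nearby solutions of $F=0$, $u(0)=u_*/2$ thus form an analytic curve, on which $\rho=c\eps$ is analytic. Since $\dot u(W)\ne0$ by \eqref{eq:dW}, the width is a regular parameter on this curve. Each zero of $\dot\rho$ is therefore either isolated or interior to the zero set. Zeros of the second kind form an open and closed subset of $(W_0,\infty)$, which is empty because $\rho$ is not constant.

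Fix $W_1>W_0$. It follows that the critical values of $\rho$ on $[W_1,\infty)$ form a finite set or a sequence that tends to zero. Let $\rho_1\in(0,\rho(W_1))$ be a regular value. The set $\{W\ge W_1:\rho(W)=\rho_1\}$ is compact and non-empty, and $\dot\rho<0$ at its smallest and at its largest element. Theorem \ref{thm:slope} shows that the corresponding pulses are nonlinearly stable.

(2) Take $W=kh$ along a sequence with $k\alpha_k\to\infty$. Then $W\sigma\to\infty$ by Lemma \ref{lem:e}, and $\dot\rho(W)>0$ by \eqref{eq:slope}. Choose $W'$ near $W$ such that $\dot\rho(W')>0$ and $\rho_1=\rho(W')$ is a regular value. The pulse of width $W'$ is spectrally unstable. Its width lies strictly between the two widths found in the proof of (3), which are therefore distinct.
\end{proof}

\section{The continuum limit}\label{sec:cont}

In this section we prove Theorem \ref{thm:cont}. In \cite{SH}, condition \eqref{eq:exp} enters the spectral analysis through the Fredholm theory of \cite{FS1}. We replace that theory by norm convergence of resolvents. The treatment of large imaginary parts follows the idea of \cite[\S5]{SH}.

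Let $\cL_h$ be the operator \eqref{eq:L} for the pulse $(c_h,\ou_h,\ow_h)$. For $h\ge0$ we write $\cL_h=\cL_h^\infty-N_h$, where $N_h=\diag(g'(\ou_h)+r_0,0)$. Then $N_h\to N_0$ in the operator norm on $\mathbf L^2$. The operator $\cL_h^\infty+\lambda$ has the Fourier symbol
\begin{equation}\label{eq:symb}
\begin{pmatrix}s+d_h(\omega)+r_0&1\\-\rho&s+\rho\gamma\end{pmatrix},\qquad s=ic_h\omega+\lambda,
\end{equation}
where $d_h(\omega)=2h^{-2}A(h\omega)\ge0$ for $h>0$ and $d_0(\omega)=\omega^2$. By (H$\alpha$0) and (H$\alpha$1), we have $d_h\to d_0$ locally uniformly, and $A(z)\ge a_0z^2$ for $|z|\le\frac32\pi$ with some $a_0>0$. Fix $\beta$ as in the theorem.

\begin{lemma}\label{lem:large}
There is $C$ such that the following holds for all small $h>0$. If $\cL_h+\lambda$ has a kernel, $\Re\lambda\ge-\beta$ and $|\Im\lambda|\le\pi|c_h|/h$, then $|\lambda|\le C$.
\end{lemma}

\begin{proof}
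The first component $v$ of a non-zero kernel element is non-zero. The Fourier transform of $(g'(\ou_h)+r_0)v$ equals
\[
\Big[s+d_h(\omega)+r_0+\frac\rho{s+\rho\gamma}\Big]\widehat v(\omega).
\]
Since $|s+\rho\gamma|\ge\rho\gamma-\beta$, Plancherel's theorem shows that $|s+d_h(\omega)|\le C$ for some $\omega\in\R$. This bounds $\Re\lambda$, $d_h(\omega)$ and $|c_h\omega+\Im\lambda|$. The last bound gives $|h\omega|\le\frac32\pi$ for small $h$. Hence $2a_0\omega^2\le d_h(\omega)\le C$, and so $\Im\lambda$ is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Let $\Re\lambda\ge-\beta$. In the inner product with norm $(\rho|v|^2+|w|^2)^{1/2}$, the matrix \eqref{eq:symb} has real part at least $\min\{r_0,\rho\gamma\}-\beta>0$. Its inverse is therefore uniformly bounded. Both diagonal entries have modulus at least $|c_h\omega+\Im\lambda|$. So the inverse is $O(|\omega|^{-1})$ as $|\omega|\to\infty$, uniformly for small $h$ and bounded $\lambda$.

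It follows that $R_h(\lambda)=(\cL_h^\infty+\lambda)^{-1}$ converges to $R_0(\lambda)$ in the operator norm on $\mathbf L^2$, locally uniformly in $\lambda$. For $\lambda\neq0$ the operator $1-R_0N_0$ is invertible by (HP), with inverse $1+(\cL_0+\lambda)^{-1}N_0$. Hence, on any compact subset of $\{\Re\lambda\ge-\beta\}\setminus\{0\}$, the resolvent
\[
(\cL_h+\lambda)^{-1}=(1-R_hN_h)^{-1}R_h
\]
exists for small $h$ and converges uniformly in norm to $(\cL_0+\lambda)^{-1}$.

In particular, the Riesz projections associated with the circle $|\lambda|=\beta/2$ converge in norm. The limit has rank one by (HP), so the same is true for small $h$. Since zero is an eigenvalue of $\cL_h$, it is simple and it is the only spectral point inside this circle. Together with Lemma \ref{lem:large}, this proves spectral stability with margin $\beta$. Theorem \ref{thm:nl} completes the proof.
\end{proof}

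\section{The monodromy operator}\label{sec:mono}

In this final section we prove Theorem \ref{thm:nl}, using only (H$\alpha$0). After a reflection we may assume that $c>0$. Put $\tau=h/c$ and $(\sS V)_j=V_{j-1}$, so that $\sS\oU(t+\tau)=\oU(t)$.

Let $\dot V=\cA(t)V$ be the linearisation of \eqref{eq:lde} around $\oU(t)$, and let $\Phi(t)$ be its solution operator from time $0$ to time $t$. For bounded $t$, these operators are bounded on $\ell^p$ uniformly in $1\le p\le\infty$. Since $\sS\cA(t+\tau)=\cA(t)\sS$, the monodromy operator $\sM=\sS\Phi(\tau)$ satisfies $\sM^n=\sS^n\Phi(n\tau)$. It fixes $\Xi=\partial_t\oU(0)\in\ell^2$, which is non-zero because the pulse is not an equilibrium.

\begin{proposition}\label{prop:mono}
In the setting of Theorem \ref{thm:nl} we have $\Xi\in\ell^1$. There are constants $C>0$ and $\beta_1>\beta$ and a bounded functional $\Theta$ on $\ell^\infty$ such that $\sP V=\Theta(V)\Xi$ satisfies $\sM\sP=\sP$ and
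\[
\nrm{\sM^n(1-\sP)V}_{\ell^p}\le Ce^{-\beta_1n\tau}\nrm V_{\ell^p}
\]
for all $n\ge0$ and $1\le p\le\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:nl}]
Fix $\beta<\beta'<\beta_1$, and choose $n$ such that $Ce^{-\beta_1n\tau}\le\frac12e^{-\beta'n\tau}$. Write $\varphi_t$ for the flow of \eqref{eq:lde} on $\ell^\infty$. All error terms below are uniform in $p$.

Suppose that $|\theta|$ and $\nrm V_{\ell^\infty}$ are at most a small constant $\delta_1$. The nonlinearity acts pointwise, so Gronwall's inequality gives
\begin{equation}\label{eq:gron}
\nrm{\varphi_t(\oU(\theta)+V)-\oU(t+\theta)-\Phi(t)V}_{\ell^p}\le C\delta_1\nrm V_{\ell^p},\qquad0\le t\le n\tau.
\end{equation}
Set $\theta^+=\theta+\Theta(V)$. The function $\partial_t\oU(t)=\Phi(t)\Xi$ is $C^1$ with values in $\ell^1$. Hence
\[
\nrm{\oU(\theta^+)-\oU(\theta)-\sP V}_{\ell^1}\le C\delta_1\nrm V_{\ell^\infty}.
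\]
It follows that $V^+=\sS^n\varphi_{n\tau}(\oU(\theta)+V)-\oU(\theta^+)$ differs from $\sM^n(1-\sP)V$ by at most $C\delta_1\nrm V_{\ell^p}$ in $\ell^p$. For small $\delta_1$ we obtain
\[
\nrm{V^+}_{\ell^p}\le e^{-\beta'n\tau}\nrm V_{\ell^p},\qquad|\theta^+-\theta|\le C\nrm V_{\ell^\infty}.
\]

Start from $\theta_0=0$ and $V_0=U^0-\oU(0)$. If $\delta$ is small enough, this step can be repeated indefinitely. It yields $\sS^{in}U(in\tau)=\oU(\theta_i)+V_i$ for all integers $i\ge0$. The phases converge to a limit $\theta$ that does not depend on $p$, and
\[
\nrm{V_i}_{\ell^p}+|\theta_i-\theta|\le Ce^{-\beta'in\tau}\nrm{V_0}_{\ell^p}.
\]
Using \eqref{eq:gron} for the intermediate times, we arrive at \eqref{eq:nls} with rate $\beta'$.
\end{proof}

It remains to prove Proposition \ref{prop:mono}. We write $\beta_e=\min\{r_0,\rho\gamma\}$.

\begin{lemma}\label{lem:ess}
On both $\ell^1$ and $\ell^\infty$, the spectrum of $\sM$ in $|\zeta|>e^{-\beta_e\tau}$ consists of isolated eigenvalues of finite algebraic multiplicity. All the associated generalised eigenvectors lie in $\ell^1$.
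\end{lemma}

\begin{proof}
Let $\cA_\infty$ be the linearisation around zero, and put $\sM_\infty=\sS e^{\tau\cA_\infty}$. This operator is convolution with a summable sequence of matrices. Its symbol is
\[
e^{-iz}\exp\Bigg[\tau\begin{pmatrix}-2h^{-2}A(z)-r_0&-1\\\rho&-\rho\gamma\end{pmatrix}\Bigg],
\]
which has norm at most $e^{-\beta_e\tau}$ with respect to $(\rho|v|^2+|w|^2)^{1/2}$. Let $|\zeta|>e^{-\beta_e\tau}$. Wiener's lemma, applied to the determinant of the symbol of $\zeta-\sM_\infty$, shows that the inverse of this operator is again convolution with a summable sequence.

By Duhamel's formula,
\[
\sK:=\sM-\sM_\infty=\sS\int_0^\tau e^{(\tau-t)\cA_\infty}[\cA(t)-\cA_\infty]\Phi(t)\,dt.
\]
The bracket is multiplication by $\diag(g'(\ou(hj+ct))+r_0,0)$, which tends to zero as $|j|\to\infty$, uniformly for $0\le t\le\tau$. Let $\sK_n$ be obtained by setting this multiplier to zero for $|j|>n$. Then $\sK_n$ is compact from $\ell^\infty$ to $\ell^1$, and $\sK_n\to\sK$ in norm on both spaces. Hence $\sK$ is compact, and the first assertion follows from the analytic Fredholm theorem.

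For large $n$, the operator $\zeta-\sM_\infty-(\sK-\sK_n)$ is invertible on both $\ell^1$ and $\ell^\infty$. If $V\in\ell^\infty$ and $(\zeta-\sM)V\in\ell^1$, then this operator maps $V$ to $(\zeta-\sM)V+\sK_nV\in\ell^1$. Thus $V\in\ell^1$. The second assertion follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Lemma \ref{lem:ess} gives $\Xi\in\ell^1$. Let $\zeta$ be an eigenvalue of $\sM$ with $|\zeta|\ge e^{-\beta\tau}$, and write $\zeta=e^{\lambda\tau}$ with $|\Im\lambda|\le\pi c/h$. The solution $V(t)\in\ell^1$ of the linearised equation that starts at an eigenvector satisfies $\sS V(t+\tau)=\zeta V(t)$. Therefore
\[
V_j(t)=e^{\lambda t}\Psi(hj+ct)
\]
for a $C^1$-function $\Psi$, and
\[
\int_\R|\Psi|^2=c\int_0^\tau e^{-2t\Re\lambda}\nrm{V(t)}_{\ell^2}^2\,dt<\infty.
\]
The linearised equation becomes $(\cL+\lambda)\Psi=0$, which also shows that $\Psi\in\mathbf H^1$. Spectral stability now forces $\lambda=0$ and $V(0)\in\C\,\Xi$.

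Suppose that $\sM V(0)=V(0)+\tau\Xi$. Then $\widetilde V(t)=V(t)-t\,\partial_t\oU(t)$ satisfies $\sS\widetilde V(t+\tau)=\widetilde V(t)$. As above, $\widetilde V_j(t)=\Psi(hj+ct)$ with $\Psi\in\mathbf H^1$, and now $\cL\Psi=-c(\ou',\ow')$. This contradicts the simplicity of the zero eigenvalue.

On both $\ell^1$ and $\ell^\infty$, the spectrum of $\sM$ thus consists of the algebraically simple eigenvalue $1$ and a compact subset of $\{|\zeta|<e^{-\beta\tau}\}$. The Riesz projection at $1$ on $\ell^\infty$ has the form $\sP V=\Theta(V)\Xi$, where $\Theta$ is real on real sequences. It restricts to the Riesz projection on $\ell^1$. The spectral radius formula gives the desired estimate for $p=1$ and $p=\infty$. The Riesz-Thorin theorem extends it to all $p$.
\end{proof}

\end{document}
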